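\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}

\title{Compact quantum groups without small subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an alternative for all compact matrix quantum groups $G$. Either $G$ acts ergodically on a strictly increasing sequence of finite dimensional C$^*$-algebras, or $\Rep G$ is Morita equivalent to an extension of a weakly amenable category by a discrete group. Nothing is assumed about the fusion rules, and the result holds for every finitely generated rigid C$^*$-tensor category. For example, if $G$ has torsion-free dual and an irreducible fundamental representation, then either $G$ has an infinite irreducible tensor product of representations of dimension at least two, or its fusion ring has an amenable dimension function. The proof constructs intermediate subfactors from bounded harmonic functions.
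\end{abstract}

\maketitle

\section{Introduction}

Woronowicz~\cite{Wo} asked for a description of the compact quantum groups whose representations multiply like those of $\SU(n)$ and have the same dimensions. Outside the Kac case his question was answered by Neshveyev and Yamashita~\cite{NY1}. They combined the theorem of Kazhdan and Wenzl~\cite{KW} with their theory of Poisson boundaries of monoidal categories~\cite{NY2}, which grew out of work of Izumi~\cite{Iz} and Tomatsu~\cite{To}. This theory recovers the classical dimensions and the maximal torus from the category $\Rep\SU_q(n)$, $q\ne1$, alone. It applies to every category which is \emph{weakly amenable} in the sense of Hiai and Izumi~\cite{HI}.

Behind Woronowicz's question there is a broader one: what can be said about a compact quantum group when its fusion rules are not given in advance? Wang~\cite{Wa} proposed to classify the simple compact quantum groups, and Cirio, D'Andrea, Pinzari and Rossi~\cite{CDPR} studied connected components and finiteness conditions. In this generality even the hypothesis of~\cite{NY2} is unavailable. The sufficient conditions for weak amenability that we know of, such as commutativity of the fusion rules or amenability~\cite{HI,Ha}, already restrict the fusion rules severely. Weak amenability fails for the duals of nonamenable discrete groups and for the free unitary quantum groups~\cite{VV}, and the question is what else can make it fail.

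For locally compact groups, the passage from the general theory to Lie theory is provided by the theorem of Gleason and Yamabe~\cite{Gl,Ya} on groups without small subgroups. We study a condition of a similar kind. A strictly decreasing sequence of open subgroups $H_n$ of a compact group $G$ gives a strictly increasing sequence of finite dimensional algebras $C(G/H_n)$ with ergodic actions. Accordingly, we say that a compact quantum group has \emph{no small subgroups} if it admits no infinite strictly increasing sequence of finite dimensional ergodic C$^*$-algebras, commutative or not. In categorical terms, this is the ascending chain condition on connected Q-systems. It holds for the $q$-deformations of simply connected compact Lie groups, for the free orthogonal quantum groups, and for the duals of all torsion-free discrete groups. In particular, it does not imply amenability or subexponential growth.

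Our main result is that a finitely generated rigid C$^*$-tensor category with no small subgroups is Morita equivalent to a category
$$
\DD=\bigoplus_{g\in\Gamma}\DD_g,
$$
graded by a discrete group, in which the neutral component $\DD_e$ is weakly amenable, see Theorem~\ref{thm:main}. Thus discrete groups and small subgroups account for every failure of weak amenability. For quantum groups with torsion-free dual no Morita equivalence is needed, and the hypothesis becomes a condition on the fusion rules, see Corollary~\ref{cor:torsion-free}. For categories without proper subcategories, and for those generated by a maximal subfactor, no discrete group is needed, see Theorem~\ref{thm:maximal}.

This is one half of an analogue of the Gleason--Yamabe theorem. The other half would identify~$\DD_e$ in terms of fusion categories and $q$-deformations of compact Lie groups, and we do not prove it.

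\smallskip

The proof studies the action of the category, by multiplication on the left, on the Poisson boundary of a random walk defined by multiplication on the right. A simple object acts by a correspondence which may be multivalued, and our task is to find a Morita equivalent category in which all simple objects act by transformations. There are three steps:
\begin{enumerate}
\item[--] wherever a simple object is multivalued, the random walk is eventually confined to a proper subfactor of finite index;
\item[--] by the chain condition, after finitely many such confinements we reach a part of the boundary, of positive measure, on which all simple objects are single-valued;
\item[--] we contract the whole boundary into this part and use the chain condition again.
\end{enumerate}

The model for the first step is the description by Vaes and Vander Vennet~\cite{VV} of the boundary for the free unitary quantum groups in terms of infinite words. There the words are visible in the fusion rules, while here they have to be constructed. We obtain them as commutants of projections, a device similar to the support algebras used for quantum cellular automata~\cite{SW}. The third step rests on the strong approximate transitivity of Poisson boundaries, studied for groups by Jaworski~\cite{Ja}. For compositions of two group-type subfactors, the reduction of boundary questions to a discrete group goes back to Bisch and Haagerup~\cite{BH}.

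\bigskip

\section{Preliminaries}

\subsection{Monoidal categories}

Our terminology for C$^*$-tensor categories and compact quantum groups is that of~\cite{NT}. All categories are rigid, have simple unit, and are closed under finite direct sums and subobjects. By a subcategory we mean a full replete tensor subcategory with the same properties. We write $d$ for the intrinsic dimension, $(\rho,\rho')$ for the space of morphisms $\rho\to\rho'$, and $\rho\prec\rho'$ if $\rho$ is isomorphic to a subobject of $\rho'$. Tensor products are denoted by juxtaposition. A category is \emph{finitely generated} if every simple object occurs in a power of one fixed object.

We extend a function $f$ on $\Irr\CC$ to all nonzero objects by averaging:
\begin{equation}\label{eq:average}
f(\rho)=\sum_{w\in\Irr\CC}\dim(w,\rho)\,\frac{d(w)}{d(\rho)}\,f(w).
\end{equation}
The category $\CC$ is \emph{weakly amenable} if there is a state $m$ on $\ell^\infty(\Irr\CC)$ such that $m(f(x\,\cdot))=m(f)$ for all $f$ and all simple objects $x$. Let $\Gamma_x$ be the operator of multiplication by $x$ on $\ell^2(\Irr\CC)$. It is shown in~\cite{NY2} that if $\CC$ is weakly amenable and $\Irr\CC$ is countable, then $x\mapsto\|\Gamma_x\|$ is a dimension function, called the amenable one, and that there is a universal unitary tensor functor inducing it.

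The \emph{chain group} $\Ch(\CC)$ is generated by symbols $\deg x$, $x\in\Irr\CC$, with relations $\deg z=\deg x\deg x'$ for $z\prec xx'$. Each of its elements is the degree of a simple object. For a subgroup $H$ of $\Ch(\CC)$, the simple objects with degree in $H$ span a subcategory $\CC_H$. The neutral component~$\CC_e$ is the \emph{adjoint subcategory}, generated by the objects $x\bar x$ with $x$ simple, see~\cite{GN,Ch}.

\subsection{Small subgroups}\label{ssec:small}

A Q-system~\cite{Lo,BKLR} is \emph{connected} if it contains the unit object exactly once. The categories \emph{Morita equivalent} to $\CC$ are the categories of bimodules over connected Q-systems in $\CC$. We say that $\CC$ has \emph{no small subgroups} if there is no infinite sequence
$$
Q_1\subsetneq Q_2\subsetneq Q_3\subsetneq\cdots
$$
of connected Q-systems in $\CC$, each a unital $*$-subalgebra of the next.

For a compact quantum group $G$, the connected Q-systems in $\Rep G$ are the finite dimensional C$^*$-algebras with an ergodic action of $G$, see~\cite{AD,NY3}. So we recover the condition from the introduction. For instance, if $G$ is the dual of a discrete group, these algebras are the twisted group algebras of finite subgroups, and the condition says that the discrete group has no infinite locally finite subgroup. The free unitary quantum groups do have small subgroups: all tensor powers of the fundamental representation $U$ are irreducible~\cite{Ba}, so the algebras $B(H_U^{\otimes n})$ are ergodic.

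\subsection{Homomorphisms of type III factors}\label{ssec:factors}

From now on $\CC$ is finitely generated. By~\cite{Yam,GY} we may assume that it is a subcategory of the category of finite index endomorphisms of a factor $M$ of type III. All factors below are $\sigma$-finite and of type III, so every nonzero projection is the range projection of an isometry. Homomorphisms are unital, normal and of finite index. For $\rho,\rho'\colon A\to B$ we have
$$
(\rho,\rho')=\{t\in B\mid t\rho(a)=\rho'(a)t\ \text{for all}\ a\in A\},
$$
and the tensor product is composition. We use freely conjugates, Frobenius reciprocity, and the additivity and multiplicativity of $d$, see~\cite{BKLR}.

A \emph{$\CC$-factor} is a factor $A$ together with an irreducible homomorphism $\alpha\colon M\to A$ such that $\bar\alpha\alpha\in\CC$. The factor $M$ is always taken with $\alpha=\id$. A homomorphism $x$ between $\CC$-factors $(A,\alpha)$ and $(B,\beta)$ is \emph{admissible} if $\bar\beta x\alpha\in\CC$. Admissible homomorphisms are closed under composition, conjugation, direct sums and subobjects, and all homomorphisms between $\CC$-factors will be assumed admissible. The homomorphisms $A\to A$ form a category $\CC(A)$, which is equivalent to the category of bimodules over the Q-system $\bar\alpha\alpha$. Thus $\CC(A)$ is Morita equivalent to $\CC=\CC(M)$.

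Suppose that $x\colon A\to A'$ is irreducible and $B$ is a von Neumann algebra with $x(A)\subset B\subset A'$. Then $B$ is a type III factor, and both inclusions are irreducible and of finite index, see~\cite{ILP}. Write $x=\iota x'$, where $\iota\colon B\to A'$ is the inclusion map. Any irreducible summand of $x'\alpha$ makes $B$ a $\CC$-factor for which $\iota$ and $x'$ are admissible. A homomorphism $\rho$ into $B$ is then admissible if and only if $\iota\rho$ is, since $\rho\prec\bar\iota\iota\rho$. Hence this notion depends only on the inclusion $B\subset A'$.

The map $(\iota\colon B\to M)\mapsto\iota\bar\iota$ gives a bijection between the inner conjugacy classes of irreducible subfactors with $\iota\bar\iota\in\CC$ and the isomorphism classes of connected Q-systems in $\CC$. Under it intermediate subfactors correspond to Q-subsystems~\cite{Lo,BKLR}. Therefore $\CC$ has no small subgroups exactly when there is no infinite sequence
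\begin{equation}\label{eq:chain}
M\supsetneq B_1\supsetneq B_2\supsetneq\cdots
\end{equation}
of $\CC$-factors such that every inclusion $B_k\to M$ is admissible and irreducible.

\subsection{Random walks}\label{ssec:walks}

Fix a finitely supported probability measure $\mu$ on $\Irr\CC$ with $\mu(\id)>0$, and let $y$ be the direct sum of the objects in its support. We assume that $\mu$ is \emph{generating}, that is, every simple object occurs in a power of $y$.

For a $\CC$-factor $A$, let $I_A$ be the set of equivalence classes of irreducible homomorphisms $M\to A$. We use the same letter for a class and for a representative. Functions on $I_A$ are extended to all homomorphisms $M\to A$ as in~\eqref{eq:average}. Define a Markov operator on $I_A$ by
$$
(Pf)(u)=\sum_s\mu(s)f(us)=\sum_{u'\in I_A}p(u,u')f(u').
$$
Since $u'\prec u(\bar uu')$ and $\bar uu'\in\CC$, the set $I_A$ is countable and the Markov chain is irreducible. If $u'\prec us$, then $u\prec u'\bar s$, so $d(u')\ge d(u)/d(s)$. Hence
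\begin{equation}\label{eq:step}
p(u,u')\ge c:=\min_{s\in\supp\mu}\frac{\mu(s)}{d(s)^2}\qquad\text{whenever}\quad u'\prec uy,
\end{equation}
and $p(u,u')=0$ otherwise. Every nonnegative harmonic function $h$ therefore satisfies the Harnack inequality
\begin{equation}\label{eq:harnack}
h(u')\le c^{-1}h(u)\qquad\text{for}\quad u'\prec uy.
\end{equation}
Applying it repeatedly to $1-h$, we see that for a harmonic function $h$ with values in $[0,1]$ and a sequence $u_k\in I_A$,
\begin{equation}\label{eq:spread}
h(u_k)\to1\quad\text{implies}\quad h(u_k\rho)\to1\quad\text{for every}\ \rho\in\CC.
\end{equation}

Let $\Prob_u$ be the distribution of the path $(u_n)_{n\ge0}$ starting at $u$. The words ``almost surely'' refer to all starting points. An \emph{event} for $A$ will always mean a measurable set $E$ of paths in $I_A$ which is invariant under the time shift. The function $h_E(u)=\Prob_u(E)$ is harmonic, and $h_E(u_n)\to 1_E$ almost surely. In particular, $\sup h_E=1$ unless $E$ is null. More generally, taking limits along paths identifies the ordered Banach space $H^\infty(A)$ of bounded harmonic functions with the space of bounded invariant random variables, that is, with $L^\infty$ of the Poisson boundary. The functions~$h_E$ correspond to the projections. So they span a dense subspace of $H^\infty(A)$, and they are extreme points of $\{h\in H^\infty(A)\mid0\le h\le1\}$. The measure $\mu$ is \emph{ergodic} if $H^\infty(M)=\C$.

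A homomorphism $x\colon A\to A'$ defines a unital positive map
$$
T_x\colon\ell^\infty(I_{A'})\to\ell^\infty(I_A),\qquad (T_xf)(u)=f(xu).
$$
By additivity and multiplicativity of the dimension,
\begin{equation}\label{eq:T}
T_xP=PT_x,\qquad T_{x'x}=T_xT_{x'},\qquad T_x=\sum_j\frac{d(x_j)}{d(x)}\,T_{x_j}\quad\text{if}\quad x\cong\bigoplus_jx_j.
\end{equation}
In particular, $T_x$ maps $H^\infty(A')$ into $H^\infty(A)$.

\bigskip

\section{Factorization of random walks through subfactors}\label{sec:factorization}

Let $A$ be a $\CC$-factor. A \emph{test} for $A$ is a pair $(x,E)$, where $x\colon A\to A'$ is an irreducible homomorphism into a $\CC$-factor and $E$ is an event for $A'$. For a homomorphism $\rho\colon M\to A'$, let $e_\rho$ be the central projection of $(\rho,\rho)$ corresponding to the irreducible summands $w$ with $h_E(w)>1/2$. These projections are natural:
\begin{equation}\label{eq:natural}
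te_\rho=e_{\rho'}t\qquad\text{for}\quad t\in(\rho,\rho').
\end{equation}

We call an event $S$ for $A$ \emph{reduced} if, for every test $(x,E)$, almost every path $(u_n)_n$ in $S$ satisfies
$$
e_{xu_n}\in\{0,1\}\qquad\text{for all large}\ n.
$$
Informally, all summands of $xu_n$ converge to the same boundary point.

We also say that a homomorphism $\sigma\colon B\to A$ is \emph{separating at} $w\in I_B$ if the homomorphisms $\sigma w'$, where $w'$ runs through the classes of irreducible summands of $wy$, are irreducible and pairwise inequivalent. As $w\prec wy$, this forces $\sigma w$, and hence $\sigma$, to be irreducible. It also implies that $w'\mapsto\sigma w'$ is a bijection between the possible successors of $w$ and those of $\sigma w$, and that
\begin{equation}\label{eq:same-p}
p(\sigma w,\sigma w')=p(w,w')\qquad\text{for}\quad w'\prec wy.
\end{equation}

\begin{theorem}\label{thm:trap}
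Let $S$ be an event for $A$ which is not reduced. Then there are a proper irreducible subfactor $\iota\colon B\to A$ and $w\in I_B$ such that, with positive $\Prob_w$-probability, $\iota$ is separating at every~$w_n$ and the path $(\iota w_n)_n$ belongs to $S$.
\end{theorem}

We need three lemmas. In the first two we fix a test $(x,E)$ and write $h=h_E$. Call $u\in I_A$ \emph{sharp} if every irreducible summand $w$ of $xu$ satisfies $\min\{h(w),1-h(w)\}<c/2$, where $c$ is the constant in~\eqref{eq:step}.

\begin{lemma}\label{lem:sharp}
Almost every path $(u_n)_n$ in $I_A$ satisfies
$$
\max_{w\prec xu_n}\min\{h(w),1-h(w)\}\to0.
$$
In particular, $u_n$ is sharp for all large $n$.
\end{lemma}

\begin{proof}
Put $\varphi=h(1-h)$. We have $P\varphi\le\varphi$ by concavity. Since $h$ tends to $0$ or $1$ along almost every path in $I_{A'}$, we also have $P^n\varphi\to0$ pointwise. By~\eqref{eq:T} the function $T_x\varphi$ has the same two properties. Therefore $\varphi(xu_n)$ is a nonnegative supermartingale whose expectation tends to zero, and so $\varphi(xu_n)\to0$ almost surely.

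If $w\prec xu_n$ is irreducible, then $u_n\prec\bar xw$. Hence $w$ has weight at least $d(x)^{-2}$ in the average defining $\varphi(xu_n)$, and
$$
\min\{h(w),1-h(w)\}\le2\varphi(w)\le2d(x)^2\varphi(xu_n).
$$
This proves the lemma.
\end{proof}

For a homomorphism $\rho\colon M\to A$, consider the von Neumann algebra
$$
A_\rho=\{a\in A\mid x(a)e_{x\rho}=e_{x\rho}x(a)\}.
$$
Since $e_{x\rho}$ lies in the center of $(x\rho,x\rho)$, we have
\begin{equation}\label{eq:contains}
\rho(M)\subset A_\rho\qquad\text{and}\qquad(\rho,\rho)\subset A_\rho.
\end{equation}
By~\eqref{eq:natural}, equivalent homomorphisms give algebras which are conjugate by a unitary in $A$. As $x$ is irreducible, $A_\rho=A$ if and only if $e_{x\rho}\in\{0,1\}$. For $u\in I_A$ the algebra $A_u$ is an intermediate subfactor of $u(M)\subset A$, and hence a $\CC$-factor.

\begin{lemma}\label{lem:commutant}
Let $\rho,\rho'\colon M\to A$ be homomorphisms.
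\begin{enumerate}
\item[{\rm(i)}] If $(\rho',\rho)$ contains an isometry belonging to $A_\rho$, then $A_{\rho'}=A_\rho$.
\item[{\rm(ii)}] If $A_\rho$ is a type III factor and $\rho'\prec\rho$, then $A_{\rho'}$ is unitarily conjugate to $A_\rho$.
\item[{\rm(iii)}] If $u\in I_A$ is sharp, then $A_{uy}=A_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $s$ is such an isometry, then $x(s)e_{x\rho'}=e_{x\rho}x(s)=x(s)e_{x\rho}$, where the first equality is~\eqref{eq:natural}. Hence $e_{x\rho'}=e_{x\rho}$.

(ii) Take an isometry $t\in(\rho',\rho)$. By~\eqref{eq:contains} the projection $tt^*$ lies in $A_\rho$, so there is an isometry $s\in A_\rho$ with $ss^*=tt^*$. The homomorphism $s^*\rho(\cdot)s$ is equivalent to $\rho'$, and (i) applies to it.

(iii) Write $xu=\sum_is_iw_i(\cdot)s_i^*$, with $w_i$ irreducible and isometries $s_i$ satisfying $\sum_is_is_i^*=1$. If $h(w_i)<c/2$, then by~\eqref{eq:harnack} we have $h<1/2$ on all irreducible summands of $w_iy$. If $1-h(w_i)<c/2$, then for the same reason $h>1/2$ on all of them. In both cases $e_{w_iy}=e_{w_i}$. Therefore
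$$
e_{xuy}=\sum_is_ie_{w_iy}s_i^*=\sum_is_ie_{w_i}s_i^*=e_{xu},
$$
which gives $A_{uy}=A_u$.
\end{proof}

\begin{lemma}\label{lem:start}
Let $S$ be an event for $A$ which is not reduced. Then there are a test and $u\in I_A$ such that $A_u\ne A$ and, with positive $\Prob_u$-probability, the path belongs to $S$ and consists of sharp elements. Along such a path every algebra $A_{u_n}$ is unitarily conjugate to $A_u$.
\end{lemma}

\begin{proof}
For some test, the set of paths in $S$ with $A_{u_n}\ne A$ for infinitely many $n$ is not null. By Lemma~\ref{lem:sharp}, for almost every such path there is $n$ such that $A_{u_n}\ne A$ and $u_m$ is sharp for all $m\ge n$. There are countably many possibilities for $(n,u_n)$, so the first assertion follows from the Markov property and the shift invariance of $S$. The second follows from parts (iii) and (ii) of Lemma~\ref{lem:commutant}, because $u_{n+1}\prec u_ny$.
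\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trap}]
Choose a test and $u$ as in Lemma~\ref{lem:start}. Put $B=A_u$ and write $u=\iota w$.

Suppose that $w'\in I_B$ is such that $\iota w'$ is irreducible and sharp, and $A_{\iota w'}=B$. By Lemma~\ref{lem:commutant}(iii) and~\eqref{eq:contains}, the algebra $(\iota w'y,\iota w'y)$ is contained in $B$. It is then the relative commutant of $w'y(M)$ in $B$, that is, it equals $(w'y,w'y)$. This means that $\iota$ is separating at $w'$. Moreover, every irreducible $w''\prec w'y$ embeds into $w'y$ by an isometry in $B=A_{\iota w'y}$, so $A_{\iota w''}=B$ by Lemma~\ref{lem:commutant}(i).

It follows by induction that every path of sharp elements starting at $u$ is of the form $(\iota w_n)_n$ for a unique path $(w_n)_n$ starting at $w$, and that $\iota$ is separating at every $w_n$. The same is true of finite paths, and by~\eqref{eq:same-p} the lifting preserves their probabilities. Hence it preserves the measure, and the lifts of the paths in Lemma~\ref{lem:start} form a set of positive $\Prob_w$-measure.
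\end{proof}

So far no assumption on $\CC$ other than finite generation has been used.

\begin{corollary}\label{cor:reduced}
If $\CC$ has no small subgroups, then some $\CC$-factor has a reduced event which is not null.
\end{corollary}

\begin{proof}
For an irreducible subfactor $\sigma\colon B\to M$, let $S_\sigma$ be the event for $B$ that $\sigma$ is separating at~$w_n$ for all large $n$. For $\sigma=\id$ this is the set of all paths.

Suppose that $S_\sigma$ is not reduced, and apply Theorem~\ref{thm:trap} to it. We get a proper subfactor $\iota\colon B'\to B$ and a set of paths $(w_n)_n$ in $I_{B'}$, of positive measure, such that for large $n$ the homomorphism $\iota$ is separating at $w_n$ and $\sigma$ is separating at $\iota w_n$. Then $\sigma\iota$ is separating at $w_n$. Consequently $\sigma\iota$ is irreducible and $S_{\sigma\iota}$ is not null.

Start with $\sigma=\id$ and repeat this construction. Since there is no infinite sequence~\eqref{eq:chain}, we arrive at $\sigma$ for which $S_\sigma$ is reduced and not null.
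\end{proof}

\bigskip

\section{Categories without small subgroups}\label{sec:main}

Throughout this section we assume that $\CC$ has no small subgroups.

\subsection{Contracting sequences}

Our next goal is to pass from an event of positive measure to the whole path space.

\begin{theorem}\label{thm:all-reduced}
There is an irreducible subfactor $B\subset M$, which is a $\CC$-factor, such that the set of all paths in $I_B$ is a reduced event.
\end{theorem}

Using Corollary~\ref{cor:reduced}, fix a $\CC$-factor $A_0$ and a reduced event $R$ for $A_0$ which is not null. A sequence of irreducible homomorphisms $v_k\colon A_0\to A$ will be called \emph{contracting} if
$$
h_R(\bar v_ku)\to1\qquad\text{for every}\ u\in I_A.
$$

\begin{lemma}\label{lem:contracting}
{\rm(i)} There is a contracting sequence $v_k\colon A_0\to M$.

{\rm(ii)} Let $v_k\colon A_0\to A$ be contracting, and suppose that $v_k=\iota v_k'$ for a fixed $\iota\colon B\to A$. Then the sequence $v_k'\colon A_0\to B$ is contracting.
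\end{lemma}

\begin{proof}
(i) Since $\sup h_R=1$, we can choose $\bar v_k\in I_{A_0}$ with $h_R(\bar v_k)\to1$. Now use~\eqref{eq:spread}.

(ii) The homomorphisms $v_k'$ are irreducible. For $w\in I_B$ we have $\bar v_k'w\prec\bar v_k'\bar\iota\iota w\cong\bar v_k\iota w$, and the ratio of the dimensions is $d(\iota)^2$. Hence
$$
1-h_R(\bar v_k'w)\le d(\iota)^2\big(1-h_R(\bar v_k\iota w)\big).
$$
The right hand side tends to zero, as $\iota w$ is a finite direct sum of elements of $I_A$.
\end{proof}

The main point is that a subfactor which confines the walk with positive probability, however small, must contain the images of almost all members of a contracting sequence.

\begin{proposition}\label{prop:absorb}
Let $v_k\colon A_0\to A$ be a contracting sequence, and suppose that the set of all paths in $I_A$ is not reduced. Then there is a proper irreducible subfactor $B\subset A$ such that, for all large $k$, $v_k$ is equivalent to a homomorphism with image in $B$.
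\end{proposition}

\begin{proof}
By Lemma~\ref{lem:start} there are a test $(x,E)$, an element $u_0\in I_A$ and $\delta>0$ such that $B=A_{u_0}$ is a proper subfactor and
\begin{equation}\label{eq:delta}
\Prob_{u_0}(A_{u_n}\ \text{is unitarily conjugate to}\ B)\ge\delta\qquad\text{for all}\ n.
\end{equation}
For all large $k$ the homomorphism $v=v_k$ satisfies $h_R(\bar vu_0)>1-\delta$. Fix such a $v$.

Decompose $xv=\sum_js_jx_j(\cdot)s_j^*$, with $x_j\colon A_0\to A'$ irreducible. Every pair $(x_j,E)$ is a test for~$A_0$. Put
$$
W=\{w\in I_{A_0}\mid e_{x_jw}\in\{0,1\}\ \text{for all}\ j\}.
$$
Since $R$ is reduced, almost every path in $R$ eventually stays in $W$. Thus $\liminf_nP^n1_W\ge h_R$ pointwise. Using~\eqref{eq:T}, we obtain
$$
\liminf_n\,(P^nT_{\bar v}1_W)(u_0)=\liminf_n\,(P^n1_W)(\bar vu_0)\ge h_R(\bar vu_0)>1-\delta.
$$
Here $(P^nT_{\bar v}1_W)(u_0)$ is the expectation of the random variable $1_W(\bar vu_n)$, which takes values in $[0,1]$. So for large $n$ this variable cannot vanish on the whole set in~\eqref{eq:delta}. In other words, there are $u\in I_A$ and $w\in W$ such that $A_u$ is unitarily conjugate to $B$ and $w\prec\bar vu$. By Frobenius reciprocity, $u\prec vw$.

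As $w\in W$, the projection
$$
e_{xvw}=\sum_js_je_{x_jw}s_j^*
$$
is a sum of some of the projections $s_js_j^*$, and therefore it commutes with $xv(A_0)$. This says that
$$
v(A_0)\subset A_{vw}\subset A.
$$
Since $v$ is irreducible, $A_{vw}$ is a type III factor. By Lemma~\ref{lem:commutant}(ii) it is unitarily conjugate to $A_u$, and hence to $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all-reduced}]
Put $B_0=M$ and take a contracting sequence $v_k\colon A_0\to M$. Suppose that we have found $\CC$-factors $B_0\supsetneq\dots\supsetneq B_j$ with the following property: after omitting finitely many terms and conjugating by unitaries in $M$, the homomorphisms $v_k$ take values in $B_j$ and form a contracting sequence $A_0\to B_j$. Then $B_j'\cap M\subset v_k(A_0)'\cap M=\C$, so $B_j$ is irreducible in $M$.

If the set of all paths in $I_{B_j}$ is not reduced, then Proposition~\ref{prop:absorb} and Lemma~\ref{lem:contracting}(ii) give a subfactor $B_{j+1}\subsetneq B_j$ with the same property. Since there is no infinite sequence~\eqref{eq:chain}, the process stops.
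\end{proof}

\subsection{The action on the boundary}\label{ssec:action}

Fix $B$ as in Theorem~\ref{thm:all-reduced} and an element $\beta\in I_B$, and put $\DD=\CC(B)$.

\begin{proposition}\label{prop:action}
{\rm(i)} If $x\colon B\to A$ is irreducible and $E$ is an event for $A$, then $T_xh_E=h_{E'}$ for some event $E'$ for $B$.

{\rm(ii)} There is an action $\gamma$ of $\Ch(\DD)$ on $H^\infty(B)$ by unital positive maps such that $T_x=\gamma(\deg x)^{-1}$ on $H^\infty(B)$ for all $x\in\Irr\DD$.
\end{proposition}

\begin{proof}
(i) Along almost every path, for large $n$, the values of $h_E$ on the irreducible summands of~$xu_n$ all lie on the same side of $1/2$. By Lemma~\ref{lem:sharp} their distance to $\{0,1\}$ tends to zero. So the boundary values of the harmonic function $T_xh_E$ lie in $\{0,1\}$.

(ii) Let $x,x'\in\Irr\DD$, and let $E$ be an event for $B$. By (i), the function $T_{xx'}h_E=T_{x'}T_xh_E$ is an extreme point of $\{h\in H^\infty(B)\mid0\le h\le1\}$. By~\eqref{eq:T} it is a convex combination, with nonzero coefficients, of the functions $T_zh_E$ for the irreducible $z\prec xx'$. Hence it equals each of them. Since the functions $h_E$ span a dense subspace, we get
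$$
T_z=T_{x'}T_x\ \ \text{on}\ H^\infty(B)\qquad\text{for all irreducible}\ z\prec xx'.
$$
Taking $x'=\bar x$ and $z=\id$, and then exchanging $x$ and $\bar x$, we see that $T_x$ is invertible on $H^\infty(B)$ with inverse $T_{\bar x}$. The maps $T_x^{-1}$ thus satisfy the defining relations of the chain group.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\CC$ be a finitely generated rigid C$^*$-tensor category with no small subgroups. Then $\CC$ is Morita equivalent to a category $\DD$ whose adjoint subcategory $\DD_e$ is weakly amenable. More generally, $\DD_H$ is weakly amenable for every amenable subgroup $H$ of $\Ch(\DD)$.
\end{theorem}

\begin{proof}
Take $\DD=\CC(B)$ as above. Choose a Banach limit $\operatorname{Lim}$ and define a unital positive map
$$
\Pi\colon\ell^\infty(I_B)\to H^\infty(B),\qquad(\Pi f)(u)=\operatorname{Lim}_n\,(P^nf)(u).
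$$
The values of $Pf$ and $T_xf$ at a given point are finite linear combinations of values of $f$. Hence $\Pi f$ is indeed harmonic, and $\Pi$ commutes with $T_x$ for $x\in\DD$. As $H$ is amenable, there is a $\gamma(H)$-invariant state $m_0$ on $H^\infty(B)$. By Proposition~\ref{prop:action}, the state $m_1=m_0\Pi$ on $\ell^\infty(I_B)$ satisfies
$$
m_1T_x=m_1\qquad\text{for all}\ x\in\Irr\DD_H.
$$

It remains to transfer this state to $\Irr\DD_H$. For every coset $Hg$ choose a simple object $z_{Hg}$ of~$\DD$ with degree in $Hg$. Given $f\in\ell^\infty(\Irr\DD_H)$, define functions $f'$ on $\Irr\DD$ and $f''$ on $I_B$ by
$$
f'(z)=f(z\bar z_{Hg})\ \ \text{if}\ \deg z\in Hg,\qquad f''(u)=f'(u\bar\beta).
$$
The map $f\mapsto f''$ is unital and positive. Multiplication on the left by $x\in\Irr\DD_H$ preserves the cosets, so this map sends $f(x\,\cdot)$ to $T_xf''$. Therefore $m(f)=m_1(f'')$ is a left invariant mean for~$\DD_H$.
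\end{proof}

\begin{remark}
The Morita equivalence cannot be omitted. Let $\theta$ be the automorphism of the free group $F_2$ exchanging the generators, and let $\CC$ be the category of $\theta$-equivariant $F_2$-graded Hilbert spaces. It is Morita equivalent to the pointed category of $F_2\rtimes\Z/2\Z$. The finite subgroups of this group have order at most two, so the connected Q-systems in $\CC$ have bounded dimension, and $\CC$ has no small subgroups. But $\CC_e$ is supported on the nonamenable normal subgroup generated by the elements $g\theta(g)^{-1}$, so its intrinsic dimension function is not amenable. As $d\le2$ on simple objects, there is no smaller dimension function. Hence $\CC_e$ is not weakly amenable.
\end{remark}

\bigskip

\section{Compact quantum groups and maximal subfactors}\label{sec:applications}

\subsection{Compact matrix quantum groups}

A compact quantum group $G$ is a compact matrix quantum group precisely when $\Rep G$ is finitely generated. By Section~\ref{ssec:small}, Theorem~\ref{thm:main} takes the following form.

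\begin{theorem}\label{thm:cqg}
For every compact matrix quantum group $G$ at least one of the following holds:
\begin{enumerate}
\item[{\rm(i)}] $G$ acts ergodically on an infinite dimensional C$^*$-algebra which is the closure of an increasing union of finite dimensional $G$-invariant subalgebras;
\item[{\rm(ii)}] $\Rep G$ is Morita equivalent to a category graded by a discrete group whose neutral component is weakly amenable.
\end{enumerate}
\end{theorem}

Recall that the dual of $G$ is \emph{torsion-free} in the sense of Meyer~\cite{Me} if every finite dimensional ergodic $G$-C$^*$-algebra is isomorphic to $B(H_V)$ for an irreducible representation $V$.

\begin{corollary}\label{cor:torsion-free}
Let $G$ be a compact matrix quantum group with torsion-free dual. Then at least one of the following holds:
\begin{enumerate}
\item[{\rm(i)}] there are representations $U_1,U_2,\dots$ of dimension at least two such that $U_1\otimes\dots\otimes U_n$ is irreducible for all $n$;
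\item[{\rm(ii)}] the adjoint subcategory of $\Rep G$ is weakly amenable.
\end{enumerate}
If {\rm(i)} fails and $G$ has an irreducible fundamental representation, then $\Rep G$ is weakly amenable, and so $U\mapsto\|\Gamma_U\|$ is a dimension function on its fusion ring.
\end{corollary}

\begin{proof}
Every connected Q-system in $\CC=\Rep G$ has the form $V\bar V$ with $V\in\Irr\CC$. Hence every category Morita equivalent to $\CC$ is monoidally equivalent to $\CC$. Furthermore, the factors in a sequence~\eqref{eq:chain} can be written as $B_n=V_n(M)$ with irreducible $V_n\in\CC$. Put $V_0=\id$. The endomorphisms $U_n=V_{n-1}^{-1}V_n$ are not invertible, and they belong to $\CC$ because $U_n\prec\bar V_{n-1}V_n$. Since $U_1\cdots U_n=V_n$, they satisfy (i).

Thus, if (i) fails, then $\CC$ has no small subgroups and Theorem~\ref{thm:main} applies with $\DD=\CC$. If $\CC$ is generated by an irreducible representation and its conjugate, the chain group is cyclic, and we can take $H=\Ch(\CC)$.
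\end{proof}

\begin{remark}
The duals of the $q$-deformations of simply connected compact Lie groups, and of the free orthogonal quantum groups with the fusion rules of $\SU(2)$, are torsion-free~\cite{Go,AD}. Their fusion rules exclude (i), so by the above proof they have no small subgroups. Since the free orthogonal quantum groups of size at least three are not coamenable, weak amenability cannot be replaced by coamenability in the last assertion of the corollary.
\end{remark}

\subsection{Simple categories and maximal subfactors}

In two cases of interest the discrete group disappears, and the conclusion becomes stronger than weak amenability.

\begin{theorem}\label{thm:maximal}
Let $\CC$ be a finitely generated rigid C$^*$-tensor category with no small subgroups. Assume that either
\begin{enumerate}
\item[{\rm(a)}] $\CC$ has no subcategories other than the trivial one and itself, or
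\item[{\rm(b)}] $\CC$ is generated by a connected Q-system with no nontrivial proper Q-subsystems, that is, by an irreducible finite index subfactor with no intermediate subfactors.
\end{enumerate}
Then every finitely supported generating probability measure on $\Irr\CC$ is ergodic. In particular, $\CC$ is weakly amenable.
\end{theorem}

In the terminology of Popa~\cite{Po}, part (b) says that a maximal subfactor without small subgroups has an ergodic principal graph.

\smallskip

Replacing a measure $\mu$ by $(\mu+\delta_{\id})/2$ does not change the harmonic functions, so we may assume that $\mu$ is as in Section~\ref{ssec:walks}. Let $B$, $\beta$, $\DD$ and $\gamma$ be as in Section~\ref{ssec:action}.

\begin{lemma}\label{lem:finite}
{\rm(i)} Suppose that $\sigma\colon B\to A$ is irreducible and $\sigma\bar\sigma$ generates $\CC(A)$. Then $\Ch(\DD)$ is finite.

{\rm(ii)} If $\Ch(\DD)$ is finite, then $\mu$ is ergodic.
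\end{lemma}

\begin{proof}
(i) For $z\in\DD$ we have $z\prec\bar\sigma(\sigma z\bar\sigma)\sigma$, so $\bar\sigma\sigma$ generates $\DD$. Hence the finite set $F$ of degrees of the irreducible summands of $\bar\sigma\sigma$ generates $\Ch(\DD)$. If $z$ and $z'$ are two such summands, then $\sigma\prec\sigma z'\prec\sigma zz'$, so some irreducible summand of $zz'$ is contained in $\bar\sigma\sigma$. Thus $F$ is closed under multiplication, and $F=\Ch(\DD)$.

(ii) Let $E$ be an event for $B$ which is not null. Choose $u_k\in I_B$ with $h_E(u_k)\to1$. By~\eqref{eq:spread},
$$
(T_{u_k\bar\beta}h_E)(\beta)=h_E(u_k\bar\beta\beta)\to1.
$$
The left hand side is a convex combination of the finitely many numbers $(\gamma(g)h_E)(\beta)$, $g\in\Ch(\DD)$, so one of them equals $1$. By the maximum principle $\gamma(g)h_E=1$, whence $h_E=1$.

Now let $E$ be an event for $M$, and let $\iota\colon B\to M$ be the inclusion. By Proposition~\ref{prop:action}(i) and what we have just shown, $T_\iota h_E$ is the constant $0$ or $1$. Then $h_E$ attains the value $0$ or $1$, and therefore it is constant. This proves that $H^\infty(M)=\C$.
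\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
We may assume that $\CC$ is nontrivial. By Lemma~\ref{lem:finite}(ii) it suffices to show that $\Ch(\DD)$ is finite.

In case (a), if $B\ne M$, then Lemma~\ref{lem:finite}(i) applies to the inclusion $B\to M$. If $B=M$, then $\DD=\CC$, and the chain group is finite because it has no nontrivial proper subgroups.

In case (b), let $\kappa\colon N\to M$ be the subfactor defined by the Q-system. Neither $\kappa$ nor $\bar\kappa$ has intermediate subfactors, and $\bar\kappa\kappa$ and $\kappa\bar\kappa$ generate $\CC(N)$ and $\CC(M)$, respectively. Take an irreducible $\sigma_0\colon B\to N$. If $\kappa\sigma_0$ is reducible, put $x=\kappa$ and $\sigma=\sigma_0$. Otherwise put $x=\bar\kappa$ and $\sigma=\kappa\sigma_0$. In both cases we obtain irreducible homomorphisms $\sigma\colon B\to A$ and $x\colon A\to A'$ such that $x\sigma$ is reducible, $x$ has no intermediate subfactors, and $\bar xx$ generates $\CC(A)$.

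Let $\KK\subset\CC(A)$ be the subcategory generated by $\sigma\bar\sigma$. The largest subobject of $\bar xx$ lying in $\KK$ is a Q-subsystem, since $\KK$ is closed under products and conjugation. It is nontrivial, because
$$
\dim(\bar xx,\sigma\bar\sigma)=\dim(x\sigma,x\sigma)>1.
$$
Hence it is all of $\bar xx$. It follows that $\KK=\CC(A)$, and Lemma~\ref{lem:finite}(i) applies.

Finally, if $\mu$ is ergodic, then $f\mapsto\operatorname{Lim}_nP^nf$ maps $\ell^\infty(\Irr\CC)$ to the constants and commutes with all $T_x$, $x\in\CC$. So it is a left invariant mean.
\end{proof}

\bigskip

\begin{thebibliography}{BKLR}

\bibitem[AD]{AD} Y. Arano and K. De Commer, \emph{Torsion-freeness for fusion rings and tensor C$^*$-categories}, J. Noncommut. Geom. \textbf{13} (2019), 35--58.

\bibitem[Ba]{Ba} T. Banica, \emph{Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. \textbf{190} (1997), 143--172.

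\bibitem[BH]{BH} D. Bisch and U. Haagerup, \emph{Composition of subfactors: new examples of infinite depth subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{29} (1996), 329--383.

\bibitem[BKLR]{BKLR} M. Bischoff, Y. Kawahigashi, R. Longo, and K.-H. Rehren, \emph{Tensor categories and endomorphisms of von Neumann algebras}, SpringerBriefs in Mathematical Physics, vol.~3, Springer, 2015.

\bibitem[Ch]{Ch} A. Chirvasitu, \emph{Centers, cocenters and simple quantum groups}, J. Pure Appl. Algebra \textbf{218} (2014), 1418--1430.

\bibitem[CDPR]{CDPR} L. S. Cirio, A. D'Andrea, C. Pinzari, and S. Rossi, \emph{Connected components of compact matrix quantum groups and finiteness conditions}, J. Funct. Anal. \textbf{267} (2014), 3154--3204.

\bibitem[GN]{GN} S. Gelaki and D. Nikshych, \emph{Nilpotent fusion categories}, Adv. Math. \textbf{217} (2008), 1053--1071.

\bibitem[GY]{GY} L. Giorgetti and W. Yuan, \emph{Realization of rigid C$^*$-tensor categories via Tomita bimodules}, J. Operator Theory \textbf{81} (2019), 433--479.

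\bibitem[Gl]{Gl} A. M. Gleason, \emph{Groups without small subgroups}, Ann. of Math. (2) \textbf{56} (1952), 193--212.

\bibitem[Go]{Go} M. Goffeng, \emph{A remark on twists and the notion of torsion-free discrete quantum groups}, Algebr. Represent. Theory \textbf{15} (2012), 109--117.

\bibitem[Ha]{Ha} T. Hayashi, \emph{Harmonic function spaces of probability measures on fusion algebras}, Publ. Res. Inst. Math. Sci. \textbf{36} (2000), 231--252.

\bibitem[HI]{HI} F. Hiai and M. Izumi, \emph{Amenability and strong amenability for fusion algebras with applications to subfactor theory}, Internat. J. Math. \textbf{9} (1998), 669--722.

\bibitem[Iz]{Iz} M. Izumi, \emph{Non-commutative Poisson boundaries and compact quantum group actions}, Adv. Math. \textbf{169} (2002), 1--57.

\bibitem[ILP]{ILP} M. Izumi, R. Longo, and S. Popa, \emph{A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras}, J. Funct. Anal. \textbf{155} (1998), 25--63.

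\bibitem[Ja]{Ja} W. Jaworski, \emph{Strongly approximately transitive group actions, the Choquet--Deny theorem, and polynomial growth}, Pacific J. Math. \textbf{165} (1994), 115--129.

\bibitem[KW]{KW} D. Kazhdan and H. Wenzl, \emph{Reconstructing monoidal categories}, I. M. Gel'fand Seminar, Adv. Soviet Math., vol.~16, Amer. Math. Soc., 1993, pp.~111--136.

\bibitem[Lo]{Lo} R. Longo, \emph{A duality for Hopf algebras and for subfactors. I}, Comm. Math. Phys. \textbf{159} (1994), 133--150.

\bibitem[Me]{Me} R. Meyer, \emph{Homological algebra in bivariant K-theory and other triangulated categories. II}, Tbil. Math. J. \textbf{1} (2008), 165--210.

\bibitem[NT]{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es, vol.~20, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem[NY1]{NY1} S. Neshveyev and M. Yamashita, \emph{Classification of non-Kac compact quantum groups of $\SU(n)$ type}, Int. Math. Res. Not. IMRN (2016), 3356--3391.

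\bibitem[NY2]{NY2} S. Neshveyev and M. Yamashita, \emph{Poisson boundaries of monoidal categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{50} (2017), 927--972.

\bibitem[NY3]{NY3} S. Neshveyev and M. Yamashita, \emph{Categorically Morita equivalent compact quantum groups}, Doc. Math. \textbf{23} (2018), 2165--2216.

\bibitem[Po]{Po} S. Popa, \emph{Classification of amenable subfactors of type II}, Acta Math. \textbf{172} (1994), 163--255.

\bibitem[SW]{SW} B. Schumacher and R. F. Werner, \emph{Reversible quantum cellular automata}, preprint (2004), arXiv:quant-ph/0405174.

\bibitem[To]{To} R. Tomatsu, \emph{A characterization of right coideals of quotient type and its application to classification of Poisson boundaries}, Comm. Math. Phys. \textbf{275} (2007), 271--296.

\bibitem[VV]{VV} S. Vaes and N. Vander Vennet, \emph{Poisson boundary of the discrete quantum group $\widehat{A_u(F)}$}, Compos. Math. \textbf{146} (2010), 1073--1095.

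\bibitem[Wa]{Wa} S. Wang, \emph{Simple compact quantum groups. I}, J. Funct. Anal. \textbf{256} (2009), 3313--3341.

\bibitem[Wo]{Wo} S. L. Woronowicz, \emph{Tannaka--Krein duality for compact matrix pseudogroups. Twisted $\SU(N)$ groups}, Invent. Math. \textbf{93} (1988), 35--76.

\bibitem[Ya]{Ya} H. Yamabe, \emph{A generalization of a theorem of Gleason}, Ann. of Math. (2) \textbf{58} (1953), 351--365.

\bibitem[Yam]{Yam} S. Yamagami, \emph{C$^*$-tensor categories and free product bimodules}, J. Funct. Anal. \textbf{197} (2003), 323--346.

\end{thebibliography}

\end{document}
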